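# Level repulsion and quasi-self-adjointness on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-self-adjoint Laplacians on compact metric graphs without loops or multiple edges. The boundary conditions are m-sectorial, with a Kirchhoff or a generic real local principal part. We first prove level repulsion for the underlying self-adjoint Laplacian on every such graph. In particular, its eigenvalue gaps tend to infinity for almost all edge lengths. For these lengths the root vectors of all the non-self-adjoint operators form a Bari basis, and similarity to a self-adjoint operator is decided by one polynomial identity and finitely many eigenvalues. The lengths for which the spectrum is real can form a nowhere dense set of nearly full measure.

## 1 Introduction

Differential operators on metric graphs serve as a testing ground in two areas of spectral theory. One is quantum chaos, where they reproduce the level statistics of random matrices [KS]. The other is the theory of *quasi-self-adjoint* operators [SGH], which satisfy
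$$H^*=\Theta H\Theta^{-1}$$
with a bounded and uniformly positive *metric* $\Theta$. These are exactly the operators similar to self-adjoint ones.

The systematic study of the second subject on graphs was begun by Hussein, Krejčiřík and Siegl [HKS]. For m-sectorial boundary conditions on a compact graph they found a Riesz basis of finite-dimensional invariant subspaces. They also gave a matrix condition sufficient for quasi-self-adjointness when all internal edges have the same length. Hussein [Hu] later characterised quasi-self-adjointness on non-compact star graphs, and Rivière and Royer [RR] described the spectrum of compact stars with a complex Robin coupling. For complex Robin conditions on an interval one has a basis of individual root vectors, and metrics that differ from the identity by Hilbert–Schmidt operators [KBZ, KSZ].

On a graph with unequal edges there is an obstacle to such results. Two eigenvalues $\lambda_n=k_n^2$ of the self-adjoint Laplacian may be so close that the perturbation makes them collide and leave the real axis. A basis of subspaces does not detect this. Since boundary terms move eigenvalues by a bounded amount, one needs $\lambda_{n+1}-\lambda_n\to\infty$.

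The available estimates are much weaker. The eigenvalues are simple for generic lengths [Fr, BL, Al]. For certain small graphs with algebraic length ratios, the gaps are bounded below by negative powers of $n$ [Du]. The spacings $k_{n+1}-k_n$ have a limiting distribution [BG, BW, AV]. Barra and Gaspard [BG] computed its behaviour at zero in small examples, found level repulsion there, and explained it by counting dimensions. We know of no published proof of level repulsion for a general fixed graph.

We prove the following statements. They apply, in particular, to Kirchhoff conditions on any connected graph without loops, multiple edges or vertices of degree two.

1. For rationally independent lengths, the proportion of spacings below $s$ is $O(s^{1+\eta})$ with some $\eta>0$. For almost all lengths, $\lambda_{n+1}-\lambda_n$ grows at least like a positive power of $n$ (Theorem 3.1).
2. For almost all lengths, simultaneously for all complex boundary terms and integrable potentials, the root vectors form a Bari basis without parentheses (Theorem 4.1).
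3. For the same lengths and no potential, an explicit determinant decides whether the Laplacian is quasi-self-adjoint at weak coupling. At any coupling, only finitely many eigenvalues remain to be checked (Theorem 5.1).
4. "Almost all" cannot be replaced by "Baire generic". There are boundary conditions that are quasi-self-adjoint for most lengths in the sense of measure, but give infinitely many non-real eigenvalues for generic lengths (Subsections 5.2 and 5.3).

We do not obtain the value $\eta=1$ suggested by random matrix theory. Any $\eta>0$ suffices for the applications.

Section 2 fixes the setting. Level repulsion is proved in Section 3. The idea is to use the amplitudes of approximate eigenfunctions as integration variables. The relevant volume then becomes an integral of a product over the vertices, to which a Brascamp–Lieb inequality applies. Section 4 treats the basis property and Section 5 quasi-self-adjointness. A computation at a single vertex is left to the Appendix.

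## 2 Laplacians on compact graphs

**The graph.** Let $\mathcal G$ be a finite connected graph with $N\ge1$ edges, *without loops or multiple edges*. The edge $e$ is identified with $[0,a_e]$, where $a=(a_e)\in(0,\infty)^N$. Its ends are denoted by $e^-$ and $e^+$. A general end is denoted by $h$, its edge by $e(h)$ and the opposite end by $\hat h$.

The values and the inward derivatives of a function $\psi$ at the ends form vectors $\underline\psi,\underline\psi'$ in $\mathcal K=\mathbb C^{2N}=\bigoplus_v\mathbb C^{d_v}$, where $d_v$ is the degree of the vertex $v$. We write $\mathbf 1=(1,\dots,1)$ and $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$. Positive constants $c,C$ may change from line to line.

**The operators.** At each vertex fix a subspace $X_v\subset\mathbb R^{d_v}$. Let $P^\perp$ be the orthogonal projector onto the complex span of $\bigoplus_vX_v$, and let $P=1-P^\perp$. Let $L=P^\perp LP^\perp$ be any complex matrix, not necessarily local, and let $q\in L^1(\mathcal G)$.

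We denote by $H=H(a,L,q)$ the m-sectorial operator in $L^2(\mathcal G)$ associated with the form
$$\int|\psi'|^2+\int q|\psi|^2-\langle L\underline\psi,\underline\psi\rangle,\qquad \psi\in\bigoplus_eW^{1,2}(0,a_e),\quad P\underline\psi=0 .$$
It has compact resolvent and acts as $-\psi''+q\psi$, with the boundary conditions
$$(P+L)\underline\psi+P^\perp\underline\psi'=0. \tag{2.1}$$
These are the m-sectorial conditions of [HKS] with $P$ real and local. We put $H(a,L)=H(a,L,0)$ and $H_0=H(a,0)$. The operator $H_0$ is self-adjoint. Its eigenvalues are $\lambda_n=k_n^2$, with $0\le k_1\le k_2\le\dots$, and $\phi_n$ are corresponding orthonormal eigenfunctions.

**The vertices.** For a subspace $X\subset\mathbb R^d$ let $\Lambda_X=X+iX^\perp\subset\mathbb C^d$. This is a real space of dimension $d$. Let $J(z)$ be the Jacobian determinant of the map $z\mapsto(|z_1|^2,\dots,|z_d|^2)$ on $\Lambda_X$, and put $\Pi(z)=|z_1|\cdots|z_d|$.

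**Definition 2.1.** The subspace $X$ is *non-degenerate* if, on the shell $\{z\in\Lambda_X:1\le|z|\le2\}$,

(a) $|J|^{-\gamma}$ is integrable for every $\gamma\in(0,1)$;

(b) $\Pi^{-\gamma}$ is integrable for some $\gamma>1$.

**Proposition 2.2.** *The following subspaces of $\mathbb R^d$ are non-degenerate:*

1. *$\{0\}$ and $\mathbb R$, for $d=1$ (Dirichlet and Neumann conditions);*
2. *$\mathbb R\mathbf 1$ and $\mathbf 1^\perp$, for $d\ge3$ (Kirchhoff and anti-Kirchhoff conditions);*
3. *almost every subspace of dimension $m$, for $0<m<d$.*

The proof is in the Appendix. **From now on every $X_v$ is assumed to be non-degenerate.**

**The secular equation.** Following [KS], we use the unitary matrices
$$S=P^\perp-P,\qquad (T(\theta)z)_h=e^{i\theta_{e(h)}}z_{\hat h},\qquad U(\theta)=T(\theta)S,\qquad\theta\in\mathbb T^N .$$
With $D(x)=\operatorname{diag}(x_{e(h)})$ we have $U(\theta+x)=e^{iD(x)}U(\theta)$. The same formulae are used for complex arguments.

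Let $k\ne0$ and $t=1/k$. For an edgewise solution of $-\psi''=k^2\psi$ put $z^\pm=\underline\psi\pm it\underline\psi'$. At distance $x$ from the end $h$,
$$\psi=\tfrac12\big(z_h^+e^{-ikx}+z_h^-e^{ikx}\big). \tag{2.2}$$
Solutions therefore correspond to pairs with $z^+=T(ka)z^-$. Condition (2.1) says that $z^+=(1-itL)w$ and $z^-=S(1+itL)w$ for some $w\in\mathcal K$, namely $w=\underline\psi+itP\underline\psi'$. Hence $\operatorname{Ker}(H(a,L)-k^2)$ is isomorphic to $\operatorname{Ker}Z_L(ka,1/k)$, where
$$Z_L(\theta,t)=1-itL-U(\theta)(1+itL).$$

We normalise the determinant as
$$F_L(\theta,t)=i^{N+\operatorname{rank}P}\,e^{-i\sum_e\theta_e}\det Z_L(\theta,t). \tag{2.3}$$
It is a polynomial in $t$ and $e^{\pm i\theta_e}$, and it does not involve the lengths. We have $Z_L(-\theta,-t)=-T(\theta)^{-1}Z_L(\theta,t)S$ and, for real arguments, $\overline{Z_L(\theta,t)}=Z_{\bar L}(-\theta,-t)$. Taking determinants gives, for real $\theta,t$,
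$$F_L(-\theta,-t)=(-1)^{N+\operatorname{rank}P}F_L(\theta,t),\qquad \overline{F_L(\theta,t)}=F_{\bar L}(\theta,t). \tag{2.4}$$

**The eigenphases.** For real $k$ the eigenvalues of $U(ka)$ form $2N$ analytic branches $e^{i\varphi_j(k)}$, with $a_{\min}\le\varphi_j'\le a_{\max}$. The positive $k_n$ are the points where a branch equals $1$, counted with multiplicity. Consequently, for large $n$ and a suitable $m_0$,
$$cn\le k_n\le Cn,\qquad |k_m-k_n|\ge c|m-n|\quad\text{if }|m-n|\ge m_0. \tag{2.5}$$

Let $\sigma_2(\theta)$ be the second smallest singular value of $1-U(\theta)$, and put $\delta_n=k_{n+1}-k_n$. If $k_n>0$, then
$$\sigma_2(ka)\le a_{\max}\big(\delta_n+|k-k_n|\big),\qquad k\in\mathbb R. \tag{2.6}$$
This is trivial when $a_{\max}\delta_n\ge2$. Otherwise $k_n$ and $k_{n+1}$ belong to different branches, and the bound on $\varphi_j'$ applies.

## 3 Level repulsion

Let $\mu_1,\dots,\mu_{2N}$ be the eigenvalues of $U(\theta)$, and let $g(\theta)=\min_{i\ne j}|\mu_i-\mu_j|$.

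**Theorem 3.1.** *There is $\eta\in(0,1]$, depending only on $\mathcal G$ and $P$, with the following properties.*

(i) $\displaystyle\int_{\mathbb T^N}g(\theta)^{-1-\eta}\,d\theta<\infty$.

(ii) *If the lengths are rationally independent, then for $0<s\le1$*
$$\limsup_{M\to\infty}\frac1M\,\#\{n\le M:\ k_{n+1}-k_n\le s\}\le C(a)\,s^{1+\eta}.$$

(iii) *For almost every $a$, the positive eigenvalues of $H_0$ are simple and*
$$\sum_{\lambda_n>0}\frac{n^{\eta/2}}{(\lambda_{n+1}-\lambda_n)^{1+\eta}}<\infty .$$
*In particular $\lambda_{n+1}-\lambda_n\ge c(a)\,n^{\eta/4}$ whenever $\lambda_n>0$, and $\sum_{\lambda_n>0}(\lambda_{n+1}-\lambda_n)^{-2}<\infty$.*

### 3.1 Amplitudes at one vertex

For $\xi\in\mathbb R^d$ write $\operatorname{osc}\xi=\max_h\xi_h-\min_h\xi_h$. For $z\in\Lambda_X$ put $\xi(z)=(\log|z_h|)_h$.

**Lemma 3.2.** *Let $X\subset\mathbb R^d$ be non-degenerate. There is a function $\rho\ge0$ on $\mathbb R^d$, invariant under translations along $\mathbf 1$, such that*
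$$\int_{\Lambda_X}f(\xi(z))\,dz=\int_{\mathbb R^d}f(\xi)\,\rho(\xi)\,e^{\xi_1+\dots+\xi_d}\,d\xi \tag{3.1}$$
*for all measurable $f\ge0$. For each $\alpha\in(1,2)$ there is $\kappa>0$ such that $\rho\,e^{\kappa\operatorname{osc}}\in L^\alpha(\mathbb R^d/\mathbb R\mathbf 1)$.*

*Proof.* The functions $J$ and $\Pi$ vanish only on null sets, and the Jacobian of $z\mapsto\xi(z)$ is $2^{-d}J/\Pi^2$. The area formula gives (3.1) with
$$\rho(\xi)=2^d\sum_{\xi(z)=\xi,\ J(z)\ne0}\frac{\Pi(z)}{|J(z)|}.$$
Both $\Pi$ and $J$ are homogeneous of degree $d$, so $\rho$ has the stated invariance. The sum runs over non-degenerate solutions of $d$ quadratic equations. By Bézout's theorem it has at most $2^d$ terms, and so $\rho^\alpha\le C\sum(\Pi/|J|)^\alpha$.

The set $\{1\le\sum_h e^{2\xi_h}\le4\}$ meets all lines parallel to $\mathbf 1$ in segments of equal length. Its preimage is the shell, on which $e^{\operatorname{osc}\xi(z)}\le2^d/\Pi(z)$. Changing variables back, we obtain
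$$\int_{\mathbb R^d/\mathbb R\mathbf 1}\big(\rho\,e^{\kappa\operatorname{osc}}\big)^\alpha\le C\int_{1\le|z|\le2}|J|^{-(\alpha-1)}\,\Pi^{-(2-\alpha+\alpha\kappa)}\,dz .$$
Let $\gamma_0>1$ be an exponent as in Definition 2.1(b). By (a) and Hölder's inequality, the last integral is finite provided that
$$(\alpha-1)+\frac{2-\alpha+\alpha\kappa}{\gamma_0}<1 .$$
This holds for small $\kappa$. ∎

For $d=1$ the function $\rho$ is a constant.

### 3.2 From vertices to the graph

Each edge has two ends, so Finner's inequality [Fi] bounds the integral of a product of vertex functions by their $L^2$ norms. Lemma 3.2 only gives exponents below $2$. The difference is made up by translation invariance and the absence of multiple edges.

We use the following theorem of Bennett, Carbery, Christ and Tao.

**Theorem 3.3** ([BCCT, Thm. 2.2]). *Let $\ell_j:\mathbb R^N\to E_j$ be finitely many linear surjections onto non-zero Euclidean spaces, and let $\alpha\ge1$. Suppose that*
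$$\alpha\operatorname{codim}W\ge\sum_j\operatorname{codim}_{E_j}\ell_j(W)$$
*for every subspace $W\subset\mathbb R^N$. Then $\int_{|x|\le1}\prod_jf_j(\ell_jx)\,dx\le C\prod_j\|f_j\|_{L^\alpha}$ for all measurable $f_j\ge0$.*

For $d_v\ge2$, let $\ell_v:\mathbb R^N\to\mathbb R^{d_v}/\mathbb R\mathbf 1$ be the restriction to the edges at $v$, followed by the quotient map. It is surjective because there are no loops.

**Lemma 3.4.** *Let $\alpha=2-1/(N+1)$. For every translate $Q$ of $[0,1]^N$ and all measurable $f_v\ge0$,*
$$\int_Q\prod_{d_v\ge2}f_v(\ell_vx)\,dx\le C\prod_{d_v\ge2}\|f_v\|_{L^\alpha(\ell_vQ)},$$
*with $C$ independent of $Q$.*

*Proof.* It suffices to verify the hypothesis of Theorem 3.3. Let $Y=W^\perp\ne\{0\}$. Let $Y_v$ be the space of vectors that are supported on the edges at $v$ and have sum zero. Then $\operatorname{codim}\ell_v(W)=\dim(Y\cap Y_v)$. We claim that
$$\sum_v\dim(Y\cap Y_v)\le2\dim Y-1. \tag{3.2}$$
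This is enough, since the right-hand side is at most $\alpha\dim Y$.

Order the edges, and call the first edge on which a non-zero vector does not vanish its *leading edge*. The vectors of an $m$-dimensional subspace have exactly $m$ different leading edges. Each leading edge of $Y\cap Y_v$ is a leading edge of $Y$ incident with $v$. Thus each leading edge of $Y$ is counted at most twice on the left of (3.2).

The vectors of $Y$ whose leading edge is the last possible one are all proportional. If this edge were counted twice, some non-zero vector would lie in $Y_v\cap Y_{v'}$, where $v,v'$ are its endpoints. Such a vector is supported on a single edge and has sum zero, which is impossible. This proves (3.2). ∎

Put $\Lambda=\bigoplus_v\Lambda_{X_v}=\{z\in\mathcal K:Sz=\bar z\}$. The central estimate concerns the set of approximate eigenvectors
$$\mathcal N(s)=\{(\theta,z)\in\mathbb T^N\times\Lambda:\ 1\le|z|\le2,\ |z-U(\theta)z|\le s\}.$$

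**Proposition 3.5.** *The volume of $\mathcal N(s)$ is at most $Cs^{2N}$ for $0<s\le1$.*

*Proof. Step 1: integration in $\theta$.* For $z\in\Lambda$, the component of $z-U(\theta)z$ at $e^-$ is $z_{e^-}-e^{i\theta_e}\overline{z_{e^+}}$. Put $r=|z_{e^-}|$ and $r'=|z_{e^+}|$. The set of $\theta_e$ for which this component has modulus at most $s$ is empty unless $|r-r'|\le s$. In that case its measure is at most $Cs/(s+r)$.

Now apply (3.1) at each vertex. Parametrise $\xi=(\xi^v)_v\in\mathbb R^{2N}$ by $\xi_{e^-}=x_e$ and $\xi_{e^+}=x_e+y_e$. We get
$$\operatorname{vol}\mathcal N(s)\le Cs^{2N}\iint_\Xi\ \prod_v\rho_v\big(\xi^v(x,y)\big)\prod_eK(x_e,y_e)\,dx\,dy. \tag{3.3}$$
Here $\Xi=\{(x,y):|\max_h\xi_h(x,y)|\le C\}$ and
$$K(x,y)=\frac{rr'}{s(s+r)}\,1_{\{|r-r'|\le s\}},\qquad r=e^x,\quad r'=e^{x+y}.$$

*Step 2: the edge factors.* For $n\in\mathbb Z$ let $K_n(y)=\sup_{n\le x\le n+1}K(x,y)$. Then, uniformly in $n$ and $s$,
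$$\int_{\mathbb R}K_n(y)\,e^{|y|/2}\,dy\le C. \tag{3.4}$$
Indeed, if $e^n\le2s$, then $r,r'\le Cs$ wherever $K\ne0$. Since $rr'=e^{-|y|}\max(r,r')^2$, this gives $K_n(y)\le Ce^{-|y|}$. If $e^n>2s$, then $K_n\le Ce^n/s$, and $K_n$ vanishes for $|y|>2se^{-n}$.

*Step 3: the vertex factors.* Take $\alpha$ from Lemma 3.4, and take $\kappa\le1/2$ so that Lemma 3.2 holds at every vertex. Fix $y\in\mathbb R^N$ and $n\in\mathbb Z^N$. As a function of $x$, the factor $\rho_v(\xi^v(x,y))$ is a translate of $\rho_v$ composed with $\ell_v$, or a constant if $d_v=1$. The two lemmas give
$$\int_{n+[0,1]^N}\prod_v\rho_v\big(\xi^v(x,y)\big)\,dx\le C\exp\Big(-\kappa\sum_v\operatorname{osc}\xi^v(n,y)\Big).$$

Suppose that this cube contains a point $x$ with $(x,y)\in\Xi$. Since $\mathcal G$ is connected,
$$|n|_\infty\le C+\operatorname{osc}\xi(n,y)\le C+\sum_v\operatorname{osc}\xi^v(n,y)+\sum_e|y_e| .$$
The integral in (3.3) is therefore at most
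$$C\sum_{n\in\mathbb Z^N}e^{-\kappa|n|_\infty}\prod_e\int_{\mathbb R}K_{n_e}(y_e)\,e^{\kappa|y_e|}\,dy_e .$$
By (3.4) this is bounded independently of $s$. ∎

### 3.3 Repulsion for the unitary matrices

*Proof of Theorem 3.1(i).* The conjugation $\mathcal Cz=S\bar z$ has fixed space $\Lambda$ and satisfies $\mathcal CU(\theta)\mathcal C=U(\theta)^{-1}$. It therefore preserves each eigenspace of $U(\theta)$. Hence $\Lambda$ has an orthonormal basis consisting of eigenvectors of $U(\theta)$.

Fix $\theta$ and number the eigenvalues so that $|\mu_1-\mu_2|=g(\theta)$. Let $x_1,\dots,x_{2N}$ be the corresponding real coordinates on $\Lambda$. Note that $U(\theta+\tau\mathbf 1)=e^{i\tau}U(\theta)$. For a small $c=c(N)$, the point $(\theta+\tau\mathbf 1,z)$ lies in $\mathcal N(s)$ whenever
$$|1-e^{i\tau}\mu_1|\le cs,\qquad 1\le x_1\le\tfrac32,\qquad |x_2|\le\frac{cs}{s+g(\theta)},\qquad |x_j|\le cs\quad(j\ge3).$$
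These pairs $(\tau,z)$ have measure at least $c's^{2N}/(s+g(\theta))$. Integration over $\theta$ yields
$$c's^{2N}\int_{\mathbb T^N}\frac{d\theta}{s+g(\theta)}\le2\pi\operatorname{vol}\mathcal N(s).$$
By Proposition 3.5 and monotone convergence, $1/g$ is integrable.

It remains to raise the exponent. The functions
$$\Delta=\prod_{i<j}|\mu_i-\mu_j|^2,\qquad \Delta_1=\Delta\sum_{i<j}|\mu_i-\mu_j|^{-2}$$
are symmetric Laurent polynomials in the $\mu_j$. They are thus real analytic on $\mathbb T^N$. Neither vanishes identically, because $g>0$ almost everywhere. Moreover, $1/g$ is comparable to $(\Delta_1/\Delta)^{1/2}$.

We use Hironaka's resolution of singularities, as in [At]. Near any point of the torus there is a proper analytic change of variables after which $\Delta$, $\Delta_1$ and the Jacobian are locally monomials times non-vanishing functions. By compactness, integrability of $(\Delta_1/\Delta)^{\gamma/2}$ is equivalent to finitely many strict linear inequalities in $\gamma$. They hold at $\gamma=1$, and hence at $\gamma=1+\eta$ for small $\eta>0$. ∎

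### 3.4 Repulsion for the Laplacian

*Proof of Theorem 3.1(ii) and (iii).* For $\mu,\mu'$ on the unit circle,
$$3\max\big(|1-e^{i\tau}\mu|,|1-e^{i\tau}\mu'|\big)\ge|1-e^{i\tau}\mu|+|\mu-\mu'| .$$
Summing over pairs of eigenvalues, we find $\int_0^{2\pi}\sigma_2(\theta+\tau\mathbf 1)^{-2-\eta}d\tau\le Cg(\theta)^{-1-\eta}$. By (i),
$$\int_{\mathbb T^N}\sigma_2(\theta)^{-2-\eta}\,d\theta<\infty. \tag{3.5}$$

(ii) If $k_n>0$ and $\delta_n\le s$, then $\sigma_2(ka)\le2a_{\max}s$ on $[k_n,k_n+s]$, by (2.6). These intervals have bounded overlap. By (3.5), the closed set $\{\sigma_2\le2a_{\max}s\}$ has measure $O(s^{2+\eta})$. The line $k\mapsto ka$ is equidistributed in $\mathbb T^N$, so the values of $k$ for which it lies in this set have upper density $O(s^{2+\eta})$. Dividing by $s$ and using (2.5) gives (ii).

(iii) Put
$$I(a)=\int_0^\infty\min\big(k^N,k^{-1-\eta/2}\big)\,\sigma_2(ka)^{-2-\eta}\,dk .$$
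For a bounded box $B$, periodicity and (3.5) give $\int_B\sigma_2(ka)^{-2-\eta}da\le C(1+1/k)^N$. Thus $I$ is integrable over $B$, and so it is finite almost everywhere.

Let $I(a)<\infty$ and $k_n>0$. Then $\delta_n>0$, since otherwise (2.6) would make the integral diverge at $k_n$. By (2.5) and (2.6), the interval $[k_n,k_{n+1}]$ contributes at least $c\,n^{-1-\eta/2}\delta_n^{-1-\eta}$ to $I(a)$. Since $\lambda_{n+1}-\lambda_n\ge cn\delta_n$, the series in (iii) converges. The last two assertions follow because $\eta\le1$. ∎

**Example 3.6 (Loops and multiple edges).** Neither can be admitted in general. Consider Kirchhoff conditions on the following two graphs.

- On a loop with one pendant edge, $\sigma_2(0)=0$. Two eigenfunctions are $\cos kx$ on both edges and $\sin kx$ on the loop alone.
- On two vertices joined by four edges, $\sigma_2$ vanishes on the subtorus $\theta_1+\theta_2=\theta_3+\theta_4=0$. At a general point of it the two vertex values can be prescribed freely, because the derivatives cancel in pairs.

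In both cases Dirichlet's approximation theorem gives arbitrarily large $k$ with $\sigma_2(ka)\le C/k$. Two of the $k_n$ then lie within $C/k$ of $k$. Hence $\liminf(\lambda_{n+1}-\lambda_n)<\infty$ for *all* lengths.

## 4 Bari basis for almost all lengths

Let $\mathcal A$ be the set of rationally independent $a$ for which the conclusion of Theorem 3.1(iii) holds. It has full measure and depends only on $\mathcal G$ and $P$.

**Theorem 4.1.** *Let $a\in\mathcal A$, and let $L$ and $q$ be arbitrary. Then all but finitely many eigenvalues of $H=H(a,L,q)$ are algebraically simple. There is an invertible operator $\Omega$, with $\Omega-1$ Hilbert–Schmidt, such that every $\Omega\phi_n$ is a root vector of $H$.*

*Consequently, $H$ is quasi-self-adjoint if and only if its eigenvalues are real and semisimple. In that case $\Theta=(\Omega\Omega^*)^{-1}$ is a metric, and $\Theta-1$ is Hilbert–Schmidt.*

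Thus the root vectors form a Riesz basis quadratically close to an orthonormal one, that is, a Bari basis. Given Theorem 3.1, the proof follows a classical scheme; compare [Ka, Sec. V.4] and, for form perturbations, [MS].

*Proof.* On each edge $\phi_n$ has the form (2.2) when $k_n>0$, so $\sup_n\|\phi_n\|_\infty<\infty$. The form $b[\psi,\varphi]=\int q\psi\bar\varphi-\langle L\underline\psi,\underline\varphi\rangle$ therefore satisfies
$$|b[\phi_m,\phi_n]|\le\beta:=C(a)\big(\|L\|+\|q\|_{L^1}\big).$$

For a simple eigenvalue $\lambda_n$ put $\varepsilon_n=\sum_{m\ne n}|\lambda_m-\lambda_n|^{-1}$. By (2.5), for large $n$,
$$\varepsilon_n\le C\Big(\frac1{\lambda_{n+1}-\lambda_n}+\frac1{\lambda_n-\lambda_{n-1}}+\frac{\log n}n\Big).$$
This is square summable by Theorem 3.1(iii). Choose $n_0\ge0$ such that $\lambda_n$ is simple for $n>n_0$ and
$$\sum_{n>n_0}(12\beta\varepsilon_n)^2\le1. \tag{4.1}$$
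For $n>n_0$, the discs with centres $\lambda_n$ and radii $r_n=1/(3\varepsilon_n)$ are disjoint.

Let $|\zeta-\lambda_n|=r_n$ and $G=(H_0-\zeta)^{-1/2}$, with any choice of square roots. Then $\|G\|^2=1/r_n$. Define $B$ by $\langle Bf,f'\rangle=b[Gf,G^*f']$. Estimating its Hilbert–Schmidt norm in the basis $(\phi_m)$, we get
$$\|B\|\le\beta\sum_m|\lambda_m-\zeta|^{-1}\le\beta\Big(\frac1{r_n}+\frac32\varepsilon_n\Big)=\frac92\beta\varepsilon_n\le\frac38 .$$
Hence $(H-\zeta)^{-1}=G(1+B)^{-1}G$. Integration over the circle shows that the Riesz projectors $Q_n$ of $H$ and $Q_n^0$ of $H_0$ satisfy
$$\|Q_n-Q_n^0\|\le9\beta\varepsilon_n<1. \tag{4.2}$$
The $n$-th disc thus contains exactly one eigenvalue $\nu_n$ of $H$, and it is algebraically simple.

For $n>n_0$ put $\psi_n=Q_n\phi_n$ and $\chi_n=Q_n^*\phi_n$. By (4.1) and (4.2), both $\sum\|\psi_n-\phi_n\|^2$ and $\sum\|\chi_n-\phi_n\|^2$ are less than $1$. Each of the two families therefore becomes a Riesz basis when $\phi_1,\dots,\phi_{n_0}$ are added. It follows that the closed span $\mathcal H_1$ of the $\psi_n$ has codimension $n_0$, and that
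$$\mathcal H_2=\{\chi_n:n>n_0\}^\perp=\bigcap_{n>n_0}\operatorname{Ker}Q_n$$
has dimension $n_0$. Since $Q_m\psi_n=0$ for $m\ne n$ and $Q_n\psi_n=\psi_n$, the two spaces intersect trivially. Hence $L^2(\mathcal G)=\mathcal H_1\dotplus\mathcal H_2$.

The space $\mathcal H_2$ is invariant under the resolvent of $H$, so it has a basis $\psi_1,\dots,\psi_{n_0}$ of root vectors. The operator defined by $\Omega\phi_n=\psi_n$ has the required properties, and
$$\Omega^{-1}H\Omega=(\text{an }n_0\times n_0\text{ matrix})\oplus\operatorname{diag}(\nu_n)_{n>n_0}. \tag{4.3}$$
If all eigenvalues are real and semisimple, this operator is diagonal and self-adjoint, which gives the stated metric. The converse is clear. ∎

## 5 Quasi-self-adjointness for unequal lengths

In this section $q=0$. We call the determinant $F_L$ of (2.3) *real* if it is real for real $\theta$ and $t$. By (2.4) this means $F_L=F_{\bar L}$, a finite system of polynomial equations in the entries of $L$ and $\bar L$. It holds for every real matrix $L$, symmetric or not.

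### 5.1 The criterion

**Theorem 5.1.** *Let $a\in\mathcal A$.*

(i) *If $F_L$ is not real, then $H(a,L)$ has a non-real eigenvalue.*

(ii) *If $F_L$ is real, then $H(a,L)$ is similar to the direct sum of a self-adjoint operator and a finite matrix.*

(iii) *Suppose that $\dim\operatorname{Ker}H_0\le1$. There is $\epsilon_0(a)>0$ such that, for $\|L\|\le\epsilon_0(a)$,*
$$H(a,L)\text{ is quasi-self-adjoint}\iff H(a,L)\text{ has real spectrum}\iff F_L\text{ is real}.$$

The assumption in (iii) holds for Kirchhoff, Neumann and Dirichlet conditions, since the kernel then consists of constants. Also $F_{\epsilon L}(\theta,t)=F_L(\theta,\epsilon t)$, so reality of $F_L$ does not depend on the size of a real coupling constant $\epsilon\ne0$.

*Proof.* (i) Suppose that the spectrum is real. Put $f(k)=F_L(ka,1/k)$ and
$$f^\#(k)=\overline{f(\bar k)}=F_{\bar L}(ka,1/k).$$
The functions $k^{2N}f$ and $k^{2N}f^\#$ are entire, of exponential type and not identically zero. The zeros of $f$ lie on the real and imaginary axes, and $f$ is even or odd by (2.4). Hence the two entire functions have the same zeros with the same multiplicities. By Hadamard's theorem $f^\#=c_0e^{c_1k}f$, and parity forces $c_1=0$.

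Since $a$ is rationally independent, the functions $k^{-j}e^{ik\langle m,a\rangle}$, with $j\ge0$ and $m\in\mathbb Z^N$, are linearly independent. Therefore $F_{\bar L}=c_0F_L$. At $t=0$ both determinants equal $F_0$, which is not identically zero. Thus $c_0=1$, and $F_L$ is real.

(ii) If $F_L$ is real, the spectrum is symmetric about the real axis. Each disc in the proof of Theorem 4.1 is symmetric too, and it contains the single eigenvalue $\nu_n$. So $\nu_n$ is real for $n>n_0$, and (4.3) gives the claim.

(iii) All $\lambda_n$ are now simple, so (4.1) holds with $n_0=0$ when $\|L\|$ is small. If $F_L$ is real, then (4.3) is self-adjoint. A quasi-self-adjoint operator has real spectrum, and (i) gives the remaining implication. ∎

**Example 5.2 (The interval).** Let $N=1$, $P=0$ and $L=\operatorname{diag}(i\omega,-i\omega)$ with $\omega\in\mathbb R$. This is the $\mathcal{PT}$-symmetric model of [KBZ]. Here $F_L=2(1-\omega^2t^2)\sin\theta$ is real, although $L$ is neither real nor Hermitian.

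### 5.2 Exceptional lengths

The null set excluded in Theorem 5.1 can be large in the sense of category. For a subspace $E\subset\mathcal K$, write $M_E$ for the compression of a matrix $M$ to $E$.

**Proposition 5.3.** *Let $\theta^0\in\mathbb T^N$ and $E=\operatorname{Ker}(1-U(\theta^0))$. Suppose that $(D(x)+2L)_E$ is skew-adjoint and non-zero for some $x\in\mathbb R^N$. Then the set $\mathcal R(L)$ of lengths for which $H(a,L)$ has real spectrum is closed and nowhere dense in $(0,\infty)^N$. For a dense $G_\delta$ set of lengths there are infinitely many non-real eigenvalues.*

*Proof.* Let $O_R$ be the set of lengths for which there is a non-real eigenvalue of modulus greater than $R$. It is open by Hurwitz's theorem. By Baire's theorem it suffices to prove that $O_R$ is dense for every $R\ge0$.

Fix $a$. Since $D(a)_E$ is positive definite, the polynomial
$$\Phi(\zeta)=\det\big(\zeta D(a)+D(x)+2L\big)_E$$
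has a non-zero imaginary root. For large real $K$, choose $a^K=a+O(1/K)$ with $Ka^K=\theta^0+x/K$ in $\mathbb T^N$. Put $U_0=U(\theta^0)$ and $k=K+\zeta/K$. Locally uniformly in $\zeta$,
$$Z_L(ka^K,1/k)=1-U_0-\frac iK\big(L+U_0L+D(x+\zeta a)U_0\big)+O(K^{-2}). \tag{5.1}$$

The matrix $1-U_0$ vanishes on $E$ and is invertible on $E^\perp$. Taking the Schur complement, we see that $K^{\dim E}\det Z_L(ka^K,1/k)$ converges to a non-zero multiple of $\Phi(\zeta)$. By Hurwitz's theorem, $a^K\in O_R$ for large $K$. ∎

Suppose that $L$ is real, that it satisfies the hypothesis of Proposition 5.3, and that $\dim\operatorname{Ker}H_0\le1$. Then $\mathcal R(\epsilon L)$ is nowhere dense for every real $\epsilon\ne0$. On the other hand, Theorem 5.1(iii) and dominated convergence give
$$\operatorname{vol}\big(B\cap\mathcal R(\epsilon L)\big)\to\operatorname{vol}B\qquad(\epsilon\to0)$$
for every bounded box $B$ of lengths.

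### 5.3 Application to star graphs and Kirchhoff conditions

**Example 5.4 (A local coupling on three edges).** Take a star with three edges and Dirichlet conditions at the outer vertices. At the centre, placed at $0$ on each edge, impose
$$\psi_1+\psi_2+\psi_3=0,\qquad \psi_1'-\psi_2'=\omega\psi_3,\qquad \psi_2'-\psi_3'=\omega\psi_1,$$
with real $\omega\ne0$. The central subspace is $\mathbf 1^\perp$, the kernel of $H_0$ is trivial, and the central block of $L$ is
$$\frac\omega3\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.$$

At $\theta^0=\frac\pi2\mathbf 1$ the eigenfunctions are $u_e\cos kx$ with $u_1+u_2+u_3=0$. So $L_E$ is skew-adjoint and non-zero, and Proposition 5.3 applies with $x=0$. For almost all lengths this operator is quasi-self-adjoint when $|\omega|$ is small. For each fixed $\omega$ it has infinitely many non-real eigenvalues for generic lengths.

**Example 5.5 (Any Kirchhoff graph).** Let $X_v=\mathbb R\mathbf 1$ and $d_v\ne2$ at every vertex, and let $N>1$. The same behaviour occurs for a suitable non-local $L$. It is enough to find $\theta^0$ admitting two real eigenfunctions whose vectors of boundary values $u,u'$ are linearly independent. Proposition 5.3 then applies, with $x=0$, to every real antisymmetric $L$ with $\langle Lu,u'\rangle\ne0$.

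If $\mathcal G$ is a tree, choose a vertex $v$ with $d_v\ge3$. Put $\theta^0_e=\pi/2$ on the edges at $v$ and $\theta_e^0=0$ elsewhere. For any numbers $c_j$ with sum zero, take $c_j\sin kx$ on the $j$-th edge at $v$ and $c_j\cos kx$ on the edges behind it. This is an eigenfunction.

If $\mathcal G$ has a cycle, its vertices can be partitioned into three connected, pairwise adjacent sets. Two of the three numbers of connecting edges have equal parity. Merging two of the sets suitably gives connected sets $V_1,V_2$ joined by an even number of edges. Put $\theta^0_e=\pi/2$ on half of these edges, $\theta_e^0=-\pi/2$ on the other half, and $\theta^0_e=0$ on all remaining edges.

Prescribe arbitrary constant vertex values $u_1$ on $V_1$ and $u_2$ on $V_2$. The solution on the connecting edges is then determined, and its derivatives sum to zero on each side. Inside $V_j$ take $u_j\cos kx+p_e\sin kx$, and choose the $p_e$ along a spanning tree so that all Kirchhoff conditions hold. This gives the two eigenfunctions.

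## A Appendix

Here we prove Proposition 2.2. The case $d=1$ is immediate. Write $z=u+ip$ with $u\in X$ and $p\in X^\perp$. Since $\Lambda_{X^\perp}=i\Lambda_X$, the subspace $X$ is non-degenerate if and only if $X^\perp$ is.

*Proof of (b) in cases 2 and 3.* Let $m=\dim X$, so that $0<m<d$. In both cases any $m$ coordinates are linearly independent on $X$, and any $d-m$ coordinates are linearly independent on $X^\perp$.

We work near a point $z^0=u^0+ip^0\ne0$, and by symmetry assume $u^0\ne0$. The set $I=\{h:z_h^0=0\}$ has fewer than $m$ elements. So the $u_h$ with $h\in I$ are part of a coordinate system on $X$. For $\gamma>1$,
$$\int_{\mathbb R}(u_h^2+p_h^2)^{-\gamma/2}\,du_h=C|p_h|^{1-\gamma}.$$
After these integrations we are left with $\prod_{h\in I}|p_h|^{1-\gamma}$. Each $p_h$ is a non-zero functional on $X^\perp$. By Hölder's inequality the product is locally integrable when $d(\gamma-1)<1$. ∎

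*Proof of (a) in case 2.* Let $X=\mathbb R\mathbf 1$. Then $|z_h|^2=u^2+p_h^2$ with $u\in\mathbb R$ and $\sum_hp_h=0$. Expanding the determinant gives
$$J=\text{const}\cdot u\,R(p),\qquad R(p)=\sum_h\prod_{h'\ne h}p_{h'},$$
with a non-zero constant. Fix $\gamma\in(0,1)$. We must show that $|R|^{-\gamma}$ is locally integrable on the hyperplane $\mathbf 1^\perp$. The polynomial $R$ is homogeneous of degree $d-1$, which is the dimension of the hyperplane. It therefore suffices to work near a point $p^0\ne0$. Suppose that exactly the first $j$ coordinates of $p^0$ vanish, where $0\le j\le d-2$.

Let $j\ge1$. Put $\Sigma=\sum_{h>j}1/p_h$ and $\tilde p_1=p_1/(1+p_1\Sigma)$. Then $(\tilde p_1,p_2,\dots,p_{d-1})$ are coordinates near $p^0$. Up to a non-vanishing factor, $R$ equals
$$\tilde p_1p_2\cdots p_j\Big(\frac1{\tilde p_1}+\frac1{p_2}+\dots+\frac1{p_j}\Big).$$
This is a non-zero polynomial of degree at most one in each variable. The power $-\gamma$ of the modulus of any such polynomial is locally integrable. This follows by induction on the number of variables from
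$$\int_{-1}^1|Ax+B|^{-\gamma}dx\le C(|A|+|B|)^{-\gamma}.$$

Let $j=0$. Up to a non-vanishing factor, $R$ equals $f=\sum_h1/p_h$. The claim is clear unless $p^0$ is a critical point of $f$ on the hyperplane. At a critical point all $|p^0_h|$ are equal, so $d$ is even and $d\ge4$. The Hessian $2\sum_hx_h^2/(p_h^0)^3$ is non-degenerate on $\mathbb R^d$, so its rank on the hyperplane is at least $d-2\ge2$.

By the Morse lemma with parameters, $f=\pm y_1^2\pm y_2^2+\varphi(y_3,\dots,y_{d-1})$ in suitable coordinates. The image of Lebesgue measure on a square under $\pm y_1^2\pm y_2^2$ has a compactly supported density of size $O(1+|\log|\tau||)$. This density lies in every $L^r$ with $r<\infty$. By Hölder's inequality, $\iint|f|^{-\gamma}dy_1dy_2$ is bounded uniformly in the other variables. ∎

*Proof of (a) in case 3.* For a polynomial $f$ on $\mathbb C^d$, let $c_0(f)$ be the supremum of those $\gamma\ge0$ for which $|f|^{-2\gamma}$ is integrable near $0$, with $c_0(0)=0$. We use two known facts.

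- In a holomorphic family, $c_0$ is lower semicontinuous for the analytic Zariski topology. This is Varchenko's theorem; see [DK, Sec. 3].
- If $f$ has real coefficients and $0<\gamma<c_0(f)$, then $|f|^{-\gamma}$ is integrable near $0$ in $\mathbb R^d$ [Sa].

Almost every subspace of dimension $m$ has the form $X=\{(u,Mu):u\in\mathbb R^m\}$, with a real matrix $M$. Then $X^\perp=\{(-M^Tp,p):p\in\mathbb R^{d-m}\}$. In these coordinates the Jacobian $J_M(u,p)$ is a polynomial in $(M,u,p)$. At $M=0$ it equals $2^d\prod_iu_i\prod_jp_j$, so $c_0(J_0)=1$.

For each $n\ge2$, the complex matrices $M$ with $c_0(J_M)\le1-1/n$ therefore form a proper analytic set. Its real points have measure zero. Hence $c_0(J_M)\ge1$ for almost every real $M$. The second fact and the homogeneity of $J_M$ give (a). ∎
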